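# An $O(\log opt)$-Approximation Algorithm for Cograph Deletion and the Hardness of Every Constant Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Cograph Deletion problem, one must remove as few edges as possible from a graph so that no induced $P_4$ remains. Parameterized algorithms for this problem have been improved many times, but little was known about its approximability. The best known ratio was linear in the maximum degree, and it was open whether a constant ratio, or even a ratio polynomial in the optimum $opt$, can be achieved.

We answer both questions. We give a deterministic polynomial-time $O(\log opt)$-approximation algorithm. It builds a cograph from the top down using minimum cuts, uniform metric labeling and balanced separators. We also prove that, under the Unique Games Conjecture, it is NP-hard to approximate the problem within any constant factor, even on unweighted graphs. The lower bound comes from a Ramsey argument for a labeling problem on trees. Both results also hold for Cograph Completion.

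## 1 Introduction

Edge modification problems measure how far a graph is from a given graph class. When the class has finitely many forbidden induced subgraphs, they are fixed-parameter tractable: one finds a forbidden subgraph and tries every way of destroying it [4]. This argument does not yield an approximation algorithm, because removing the edges of one forbidden subgraph can create many others. Indeed, for many graphs $H$, the $H$-free deletion problem is hard to approximate even within a polynomial in the optimum [2]. We refer to [8] for a survey of the area.

This paper is about **Cograph Deletion**, in which the target class consists of the graphs with no induced $P_4$. Cographs are the graphs built from single vertices by joins and disjoint unions, and they model orthology relations between genes [18]. The class is closed under complementation, so the problem is equivalent to **Cograph Completion**, in which edges are inserted.

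Lafond and Sarrazin [21] recently showed that a solution of size $k$ can be found in time $O^*((2+\epsilon)^k)$, improving on Tsur [26]. They point out that no constant-factor approximation is known or excluded, and that the best available ratio is $O(d)$ on graphs of maximum degree $d$ [24]. Earlier, Bliznets, Cygan, Komosa and Pilipczuk [2] asked whether Cograph Deletion has even a $poly(opt)$-approximation.

Our algorithm uses the recursive structure of cographs. A cograph can be taken apart by repeatedly removing a set that is complete or anticomplete to the rest, and we look for such a sequence in the input graph. The difficulty is that an optimal solution may begin with a long alternation of tiny joins and unions. Their order matters, since a single missing edge forbids a join. We show that the vertices in this alternation can be recognized from their degrees, and that their order can be found approximately with minimum cuts. Once they are removed, either the graph has shrunk by a constant factor or the optimal solution has a balanced join or union, which we can also find approximately.

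Our results are the following.

1. Cograph Deletion has a deterministic polynomial-time algorithm that returns a solution of size $O(k\log(k+1))$, where $k$ is the optimum (Theorem 14).
2. Assuming the Unique Games Conjecture (UGC) [19] and $\mathrm P\ne\mathrm{NP}$, Cograph Deletion has no polynomial-time constant-factor approximation (Theorem 18).

A proof of the UGC was announced in September 2026 [25]. Granting that proof, the second result needs only $\mathrm P\neq\mathrm{NP}$. We do not determine the exact order of the best ratio. We do show that a ratio of $o(\sqrt{\log n})$ would give the same ratio for hierarchical clustering (Proposition 19), where the best bound known to us is $O(\sqrt{\log n})$ [6].

**Related work.** Guillemot et al. [16] gave cubic vertex kernels for the cograph edge modification problems; see [10] for a later improvement. We adapt the argument of [16] to replace $\log n$ by $\log opt$. Constant-factor hardness under the UGC was known for cograph editing with arbitrary weights on pairs of vertices [13], a freedom that unweighted instances lack. Our lower bound contrasts with $P_3$-free deletion, which has a 2-approximation [27] that is optimal under the UGC [5].

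Separators appear in the study of cograph completions of expanders [9], and our way of paying for them resembles the analysis of recursive cutting in [6]. The labeling problem in our lower bound is a special case of hypergraph labeling with color lists. For arbitrary lists, its integrality gap was determined by Mirzakhani and Vondrák [23]. We need lists that form a laminar family. For these we combine a packing argument in the spirit of [23] with Ramsey's theorem, borrowing an idea from lower bounds on privately learning thresholds [1, 3].

## 2 Preliminary notions

Graphs are finite and simple, and $n$ is the number of vertices of the input graph $G$. For disjoint sets $A,B$, we write $e(A,B)$ for the number of edges of $G$ between them. The set $A$ is *complete* to $B$ if all possible edges between them are present, and *anticomplete* if none is. A vertex is not counted among its own non-neighbors. We write $[m]=\{1,\dots,m\}$.

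**Cographs and spines.** We use the following standard facts [7]. Cographs are closed under induced subgraphs, complements, and substitution of cographs for vertices. A cograph with at least two vertices is the join or the disjoint union of two smaller cographs. It is therefore described by a *cotree*, a rooted tree whose leaves are the vertices and whose internal nodes are join or union nodes with at least two children. Two vertices are adjacent exactly when their lowest common ancestor is a join node. The cotree can be chosen to be binary, or so that the two types of nodes alternate.

For a sequence $B_1,\dots,B_m$, write $B_{>i}=\bigcup_{j>i}B_j$, and similarly for $<,\le,\ge$. A *spine* of a cograph is a partition of its vertices into non-empty *blocks* $B_1,\dots,B_m$ such that $|B_m|=1$ and, for each $i<m$:

- $|B_i|\le |B_{>i}|$;
- $B_i$ is either complete to $B_{>i}$ (a *join block*) or anticomplete to $B_{>i}$ (a *union block*).

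The type of $B_m$ is arbitrary. A spine is obtained by repeatedly removing the smaller side of a join or union.

**Edge modification problems.** A *deletion set* of $G$ is a set $F\subseteq E(G)$ such that $G-F$ is a cograph.

> The **Cograph Deletion** problem
> **Input.** A graph $G$.
> **Goal.** Find a deletion set of minimum size, denoted $opt(G)$.

As in [21], we also use positive integer vertex weights $\omega$, in which case deleting $uv$ costs $\omega(uv)=\omega(u)\omega(v)$.

A *module* is a set of vertices that all have the same neighbors outside the set. A graph is *prime* if it has at least four vertices and its only non-empty modules are the singletons and the whole vertex set. For a partition $\mathcal M$ of $V(G)$ into modules, the quotient $G/\mathcal M$ has one vertex of weight $|M|$ for each $M\in\mathcal M$. Every graph with at least two vertices has a partition into at least two modules whose quotient is complete, edgeless or prime [15], and one can be found in polynomial time. We need the following result of [21] in constructive form.

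**Lemma 1.** *Let $\mathcal M$ be a partition of $V(G)$ into modules. Deletion sets of $G/\mathcal M$ and of all the graphs $G[M]$ combine into a deletion set of $G$ of the same total cost. Conversely, from a deletion set $F$ of $G$ one can compute a deletion set of $G/\mathcal M$ whose cost is at most the number of edges of $F$ between distinct modules. Both directions take polynomial time. In particular,*
$$opt(G)=opt(G/\mathcal M)+\sum_{M\in\mathcal M}opt(G[M]).$$

*Proof.* The first statement is closure under substitution. For the second, choose a uniformly random vertex in each module. These vertices induce a cograph in $G-F$, which defines a deletion set of $G/\mathcal M$. Its expected cost is the number of edges of $F$ between distinct modules, and the method of conditional expectations makes the choice deterministic. The formula follows because $F$ also restricts to a deletion set of each $G[M]$. ∎

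Thus an instance with polynomially bounded weights is equivalent to its unweighted *blow-up*, in which each vertex $v$ becomes an independent set of size $\omega(v)$.

**Labelings, separators and cuts.** We use two classical deterministic algorithms. The first is a special case of uniform metric labeling.

**Theorem 2** (Kleinberg and Tardos [20]). *Given a graph and a non-empty list of labels for each vertex, one can choose in polynomial time a label from each list so that the number of edges with differently labeled ends is at most twice the minimum possible.*

**Theorem 3** (Leighton and Rao [22]). *Fix $0<\eta<1/4$. Given a graph with $N\geq2$ vertices, one can find in polynomial time a set of $O(b\log N)$ vertices whose removal leaves components of size at most $(1-\eta)N$. Here $b$ is the minimum size of a set whose removal leaves components of size at most $(1-2\eta)N$.*

A *network* is a digraph with a source $s$, a sink $t$, and capacities that are infinite or polynomially bounded positive integers. A *cut* is a set of nodes that contains $s$ but not $t$, and its capacity is the total capacity of the arcs leaving it. The next lemma is the Lagrangian argument of Hayrapetyan et al. [17].

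**Lemma 4.** *Suppose that we are given a network, a set $P$ of nodes and a rational $p>0$, and that some cut of finite capacity $\kappa$ contains at most $p$ nodes of $P$. Without knowing $\kappa$, one can find in polynomial time a cut of capacity at most $2\kappa$ that contains at most $2p$ nodes of $P$.*

*Proof.* If $\kappa=0$, take the nodes reachable from $s$. Otherwise add an arc of capacity $\kappa/p$ from each node of $P$ to $t$. A minimum cut of the new network has capacity at most $2\kappa$, which gives both bounds. We try every possible $\kappa$ and return the cheapest finite cut found that has at most $2p$ nodes of $P$. ∎

## 3 The generic layout algorithm

The algorithm handles a vertex set $X$ in three steps.

1. Divide $X$ into a sequence of smaller sets, and choose which vertices will be joined to all later sets.
2. Refine the sequence until the vertices of each set all behave in the same way.
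3. Delete the edges that disagree with the sequence, and recurse on each set.

**Definition 5.** Fix $X\subseteq V(G)$ and a set $U\subseteq X$ of *hubs*. A *layout* of $Y\subseteq X$ is a partition $\Lambda=(D;Y_1,\dots,Y_m)$ of $Y$ into possibly empty sets such that $Y_i\cap U$ is complete to $Y_j$ in $G$ whenever $i<j$. The vertices of $D$ are *discarded* and the sets $Y_i$ are the *bags*. We put
$$cost(\Lambda)=|X|\,|D|+\sum_{i<j}e(Y_i\setminus U,\,Y_j),$$
and call the edges counted in the sum the *cut edges*. A set is *pure* if it contains only hubs or no hubs. A layout is pure if all its bags are.

Suppose that we replace a bag of $\Lambda$ by the bags of a layout $\Lambda'$ of that bag, and discard the vertices discarded by $\Lambda'$. The result is a layout of cost at most $cost(\Lambda)+cost(\Lambda')$. To *apply* a layout of $X$ is to delete its cut edges and all edges of $G[X]$ incident with $D$. This deletes at most $cost(\Lambda)$ edges, none of them inside a bag.

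For the analysis only, fix an optimal deletion set $F$ and let $H=G-F$. Let $\rho(v)$ be the number of edges of $F$ incident with $v$, and let $\rho(Y)=\sum_{v\in Y}\rho(v)$. Put $\eta=1/400$ and
$$Bad(X)=\{v\in X:\rho(v)>\eta|X|\}.$$
Let $|X|\ge2$. A vertex of $X$ is *low* if it has at most $|X|/10$ neighbors in $G[X]$, and *high* if it has at most $|X|/10$ non-neighbors in $G[X]$. No vertex is both.

The algorithm uses two functions, which are implemented in Section 4.

- **divide**$(X)$, for $|X|\ge2$, returns a hub set $U$ and a layout $(D;A,Z_1,\dots,Z_m)$ of $X$ such that:
  - (D1) every bag has at most $(1-\eta)|X|$ vertices;
  - (D2) every $Z_i$ is pure, the hubs in $A$ are high, and the other vertices of $A$ are low;
  - (D3) the cost is $O(\rho(X)+|X|\,|Bad(X)|\log n)$.
- **refine**$(X,U,Y)$, for a set $Y\subseteq X$ that is not pure, returns a layout $(D;Y_1,Y_2,Y_3)$ of $Y$ such that:
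  - (R1) $Y_2$ has no hub, and $|Y_i\setminus U|\le\frac34|Y\setminus U|$ for $i\in\{1,3\}$;
  - (R2) the cost is at most 36 times the minimum cost of a pure layout of $Y$.

```
Algorithm 1: approximating Cograph Deletion. The first call is f(V(G)).

function f(X)
1   if |X| ≤ 1 then return
2   (U, Λ) ← divide(X)
3   while Λ has a bag Y that is not pure do
4       replace Y in Λ by refine(X, U, Y)
5   apply Λ
6   for each non-empty bag Y of Λ do f(Y)
```

**Theorem 6.** *Suppose that* **divide** *and* **refine** *run in polynomial time and satisfy the conditions above. Then Algorithm 1 runs in polynomial time and produces a deletion set of size $O(\log n)\cdot opt(G)$.*

The proof needs two lemmas. The first gives correctness.

**Lemma 7.** *If we apply a pure layout of $X$ and then turn each bag into a cograph by deleting edges inside it, then $X$ induces a cograph.*

*Proof.* Each bag is now complete or anticomplete to the union of the later bags, and the discarded vertices are isolated. So the graph is built from cographs by joins and disjoint unions. ∎

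The second shows that the sets passed to **refine** have cheap pure layouts.

**Lemma 8.** *Let $|X|\geq2$ and $Y\subseteq X$. Suppose that the hubs in $Y$ are high and the other vertices of $Y$ are low. Then $Y$ has a pure layout of cost at most $\rho(Y\setminus U)+|X|\,|Y\cap Bad(X)|$.*

*Proof.* Put $N=|X|$ and $Y'=Y\setminus Bad(X)$. In $H[X]$, a non-hub of $Y'$ has at most $N/10$ neighbors, and a hub of $Y'$ has at most $N/10+\eta N\le N/5$ non-neighbors. Take a spine $B_1,\dots,B_m$ of $H[X]$. Let $j$ be the first index such that $B_{\ge j}\cap Y'$ is pure. It exists because $|B_m|=1$.

Let $i<j$. Then $B_{\ge i}\cap Y'$ contains a hub and a non-hub. In $H$, each vertex of $B_{<i}$ is adjacent to both or to neither. Hence $|B_{<i}|\le 3N/10$, and so $|B_{>i}|\ge 7N/20$. By the degree bounds, $B_i\cap Y'$ contains only hubs if $B_i$ is a join block, and no hubs if $B_i$ is a union block. Since $H$ is a subgraph of $G$,
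$$(Y\cap Bad(X);\ B_1\cap Y',\ \dots,\ B_{j-1}\cap Y',\ B_{\ge j}\cap Y')$$
is a pure layout. Each of its cut edges belongs to $F$ and has an end in $Y\setminus U$. ∎

*Proof of Theorem 6.* By (D1), the recursion has depth $O(\log n)$. By (R1), each vertex lies in $O(\log n)$ refined bags during one call. The running time is therefore polynomial. The output is a deletion set by Lemma 7 and induction.

We pay for the deletions by charging vertices. Consider a call on $X$.

- To pay for **divide**, each $v\in X$ receives a *light* charge of $O(\rho(v))$, and each $v\in Bad(X)$ receives a *heavy* charge of $O(|X|\log n)$.
- To pay for refining $Y$, each $v\in Y\setminus U$ receives a light charge of $36\rho(v)$, and each $v\in Y\cap Bad(X)$ receives a heavy charge of $36|X|$.

The first payment suffices by (D3). The second suffices by (R2) and Lemma 8, since every refined bag is a subset of the bag $A$ in (D2).

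Fix $v$, and let $X_1\supset\dots\supset X_r$ be the sets containing $v$ on which **divide** is called. The heavy charges to $v$ in the call on $X_i$ total $O(|X_i|\log n)$, and they occur only if $|X_i|<\rho(v)/\eta$. The sizes $|X_i|$ decrease geometrically, so all heavy charges to $v$ total $O(\rho(v)\log n)$.

There are $r=O(\log n)$ light charges to $v$ from **divide**. To count the others, put $X_{r+1}=\{v\}$. Suppose that $v$ receives $c_i\ge1$ light charges from **refine** in the call on $X_i$. Then $v$ is not a hub in that call. Hence $X_{i+1}$ consists of non-hubs of the last refined bag containing $v$, and (R1) gives $|X_{i+1}|\le(3/4)^{c_i-1}|X_i|$. Therefore
$$\sum_{i=1}^r c_i\le\sum_{i=1}^r\Big(1+\log_{4/3}\frac{|X_i|}{|X_{i+1}|}\Big)=O(\log n).$$
The total charge to $v$ is thus $O(\rho(v)\log n)$. Finally, $\sum_v\rho(v)=2\,opt(G)$. ∎

## 4 Using minimum cuts to compute layouts

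We now implement the two functions. Both rest on a correspondence between cuts and layouts with two bags.

### 4.1 Layouts with two bags

Given $X$, $U$ and $Y\subseteq X$, the network $\mathcal N(Y)$ has nodes $s,t$ and two nodes $v^-,v^+$ for each $v\in Y$. Its arcs are:

- $v^-\to v^+$, of capacity $|X|$, for each $v$;
- $u^+\to v^-$, of infinite capacity, when $u$ is a hub and $v$ is a non-neighbor of $u$;
- $u^+\to v^-$, of capacity 1, when $u$ is not a hub and $uv\in E(G)$.

Arcs at $s$ and $t$ will be added as needed. A layout $(D;A,C)$ of $Y$ is *encoded* by the cut
$$\{s\}\cup\{v^-:v\in A\cup D\}\cup\{v^+:v\in A\}.$$
A cut $\Sigma$ is *decoded* as $(D;A,C)$, where $A=\{v:v^+\in\Sigma\}$, $C=\{v:v^-,v^+\notin\Sigma\}$ and $D=Y\setminus(A\cup C)$.

**Lemma 9.** *The cut encoding a layout has capacity equal to the cost of that layout. A cut of finite capacity $\kappa$ decodes to a layout of cost at most $\kappa$.*

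*Proof.* The arcs leaving an encoding cut are the arcs $v^-\to v^+$ with $v\in D$ and the arcs $u^+\to v^-$ with $u\in A$ and $v\in C$. The same arcs leave any cut that decodes to $(D;A,C)$. None of them is infinite exactly when $A\cap U$ is complete to $C$. In that case their total capacity is $|X||D|+e(A\setminus U,C)$. ∎

An infinite arc $s\to v^-$ forces $v\notin C$, and an infinite arc $v^+\to t$ forces $v\notin A$.

### 4.2 Refining a bag

In a cheap pure layout, the position of a typical non-hub is approximately determined by its number of hub neighbors. We therefore cut just before and just after the median of these numbers.

**Lemma 10.** *The function* **refine** *can be implemented in polynomial time.*

*Proof.* Let $L=Y\setminus U$ and $\ell=|L|\ge1$. For $v\in L$, let $d(v)$ be its number of neighbors in $Y\cap U$. Choose a median $a$ of these numbers, so that both
$$P=\{v\in L:d(v)\ge a\}\qquad\text{and}\qquad Q=\{v\in L:d(v)\le a\}$$
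have at least $\ell/2$ elements.

*A cheap layout with three bags exists.* Let $\Lambda$ be a pure layout of $Y$ of minimum cost $k$, with discarded set $D^*$. We may assume that $D^*\subseteq U$, because a discarded non-hub can become a new first bag without increasing the cost.

For $v\in Y\setminus D^*$, let $h(v)$ be the number of hubs in the bags before that of $v$. For $v\in L$, all these hubs are neighbors of $v$. Its remaining hub neighbors are discarded or are joined to $v$ by cut edges. Since $\ell\le|X|$, we obtain
$$h(v)\le d(v)\ \text{ for } v\in L,\qquad \sum_{v\in L}(d(v)-h(v))\le k. \tag{1}$$

Put $r=8k/\ell$ and define
$$A^*=\{v\in Y\setminus D^*:h(v)<a-r\},\qquad M^*=\{v\in L:a-r\le h(v)\le a\}.$$
Let $C^*$ consist of the other vertices of $Y\setminus D^*$. The set $A^*$ is a union of initial bags of $\Lambda$ and $M^*$ has no hub, so $(D^*;A^*,M^*,C^*)$ is a layout.

A cut edge of this layout that is not a cut edge of $\Lambda$ joins some $v\in M^*$ to a hub outside $A^*$ that precedes $v$ in $\Lambda$. At most $a$ hubs precede $v$. At least $a-r$ of them lie in $A^*$, as one sees from the first non-empty bag outside $A^*$. So each $v$ accounts for at most $r$ new cut edges, and the layout costs at most $k+r\ell=9k$.

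By (1), we have $Q\cap C^*=\emptyset$. Each $v\in P\cap A^*$ has $d(v)-h(v)>r$, so (1) also gives $|P\cap A^*|\le\ell/8$. This includes the case $k=0$, where the intersection is empty.

*Finding a similar layout.* Take two copies of $\mathcal N(Y)$ that share $s$ and $t$, and distinguish their nodes by subscripts. Add infinite arcs $u_2^+\to u_1^-$ for all hubs $u\in Y$, and $s\to v_2^-$ for all $v\in Q$.

Encode $(D^*;A^*,M^*\cup C^*)$ in the first copy and $(D^*;A^*\cup M^*,C^*)$ in the second. No added arc leaves the resulting cut. It has capacity at most $18k$ and contains at most $\ell/8$ of the nodes $v_1^+$ with $v\in P$.

By Lemmas 4 and 9, we can find layouts $(D_1;A_1,C_1)$ and $(D_2;A_2,C_2)$ of total cost at most $36k$ such that
$$|P\cap A_1|\le\ell/4,\qquad Q\cap C_2=\emptyset,\qquad U\cap C_1\cap A_2=\emptyset.$$
We return
$$(D_1\cup D_2;\ A_1\setminus D_2,\ C_1\cap A_2,\ C_1\cap C_2).$$
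This is a layout, and each of its cut edges is a cut edge of one of the two layouts found. This proves (R2). The middle bag has no hub. The first bag has at most $|L\setminus P|+\ell/4\le3\ell/4$ non-hubs, and the last has at most $|L\setminus Q|\le\ell/2$. This proves (R1). ∎

### 4.3 Dividing a vertex set

**Lemma 11.** *The function* **divide** *can be implemented in polynomial time.*

*Proof.* Put $N=|X|$, $S=Bad(X)$ and $b=|S|$, and note that $bN\le\rho(X)/\eta$. We construct polynomially many candidates that satisfy (D1) and (D2), and return the cheapest. It suffices that one candidate satisfy (D3).

*The candidates.* The first candidate discards all of $X$. To construct the others, try all $p,q\in\{0,1,\dots,\lfloor N/20\rfloor\}\cup\{N/20\}$. Let $W$ be the set of vertices that have fewer than $p$ neighbors or fewer than $q-\eta N$ non-neighbors in $G[X]$.

Build $\mathcal N(X)$ with the high vertices as hubs. Add infinite arcs $s\to v^-$ for $v\in W$, and $v^+\to t$ for each $v$ that is neither high nor low. Run the algorithm of Lemma 4 with the node set $\{v^+:v\in X\}$ and the bound $N/20$. If it finds a cut, we obtain a layout $(D;A,Z)$ in which $|A|\le N/10$, each vertex of $A$ is high or low, and $Z\cap W=\emptyset$.

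Since $Z$ is the last bag, we may freely change which of its vertices are hubs. If $|Z|\le(1-\eta)N$, we make them all non-hubs and obtain a candidate. Otherwise we form two candidates.

- *Union candidate.* For $x,y\in Z$, possibly equal, let $R(x,y)$ be the set of vertices of $Z$ that are equal or adjacent in $G$ to $x$ or $y$. Take as labels the singletons of $Z$ and the sets $R(x,y)$ of size at most $(1-\eta)N$. The list of a vertex consists of the labels containing it. Apply Theorem 2 to $G[Z]$ and replace $Z$ by the label classes, with all their vertices non-hubs.
- *Join candidate.* Apply Theorem 3 to the complement of $G[Z]$. Discard the separator and replace $Z$ by the remaining components of the complement, with all their vertices hubs. These components are pairwise complete in $G$.

All candidates satisfy (D1) and (D2). If $b\ge\eta N$, the first candidate costs $N^2\le bN/\eta=O(\rho(X))$. We therefore assume that $b<\eta N$.

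*The right choice of $p$ and $q$.* Take a spine $B_1,\dots,B_m$ of $H[X]$, and let $j$ be the first index with $|B_{\le j}|>N/20$. Then $j<m$, $|B_{<j}|\le N/20$ and $|B_{>j}|\ge19N/40$. Let $p^*$ and $q^*$ be the total sizes of the join blocks and of the union blocks among $B_1,\dots,B_j$. Consider
$$p=\min(p^*,N/20),\qquad q=\min(q^*,N/20),$$
so that $p+q\ge N/20$.

In $H[X]$, every vertex of $B_{\ge j}$ has at least $p$ neighbors and at least $q$ non-neighbors. For vertices of $B_j$, this uses $|B_{>j}|\geq N/20$. It follows that $W\subseteq B_{<j}\cup S$. Moreover, a vertex of $B_{<j}\setminus S$ is high if its block is a join block, and low if its block is a union block, because $N/20+\eta N\le N/10$.

Hence $(S;B_{<j}\setminus S,B_{\ge j}\setminus S)$ is a layout whose cut edges belong to $F$, and no added arc leaves its encoding. Lemma 4 therefore finds a layout $(D;A,Z)$ of cost at most $2(bN+\rho(X))=O(\rho(X))$. If $|Z|\le(1-\eta)N$, we are done.

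Otherwise let $Z'=Z\setminus S$, so that $|X\setminus Z'|\le2\eta N$. Since $Z'$ avoids $W\cup S$,
$$\text{each } v\in Z' \text{ has at least } p-\eta N \text{ neighbors and at least } q-\eta N \text{ non-neighbors in } H[X]. \tag{2}$$

**Claim.** *The set $Z'$ can be partitioned into two sets, each of size at least $3\eta N$, that are complete or anticomplete to each other in $H$.*

Let $B_g$ be the first block that meets $Z'$. The claim and (2) are invariant under complementing $H[X]$ and exchanging $p$ and $q$, so we may assume that $B_g$ is a join block. Let $i$ be the first index such that either $B_i$ is a union block meeting $Z'$, or $|B_{\le i}\cap Z'|\ge3\eta N$. In both cases $B_i$ meets $Z'$, and
$$|B_{<i}|\le3\eta N+2\eta N=5\eta N<N/20.$$
Thus $i\le j$ and $|B_{>i}\cap Z'|\ge19N/40-2\eta N\ge3\eta N$.

If $B_i$ is a join block, then so is every earlier block meeting $Z'$. The sets $B_{\le i}\cap Z'$ and $B_{>i}\cap Z'$ then prove the claim.

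Suppose instead that $B_i$ is a union block, so that $g<i$. A vertex of $B_g\cap Z'$ has all its non-neighbors in $B_{<i}$, so (2) gives $q\le6\eta N<N/20$. Consequently $q=q^*\ge|B_i|$. A vertex of $B_i\cap Z'$ has all its neighbors in $B_{\le i}$, which has size at most $11\eta N$. Now (2) gives $p\le12\eta N$. Hence $p+q\le18\eta N<N/20$, a contradiction. This proves the claim.

*The cost of the last step.* Suppose that the two sets in the claim are complete to each other in $H$, and hence in $G$. Removing $S\cap Z$ from the complement of $G[Z]$ leaves components of size at most $|Z|-3\eta N\le(1-2\eta)|Z|$. The join candidate thus discards $O(b\log N)$ further vertices, at a cost of $O(bN\log N)$.

Suppose that they are anticomplete in $H$. Let $C$ be a component of $H[Z']$, so that $|Z'\setminus C|\ge3\eta N$. The graph $H[C]$ is a single vertex or a join. Choosing that vertex twice, or one vertex on each side of the join, gives $x,y\in C$ with $C\subseteq R(x,y)$. Since $x,y\notin S$, the set $R(x,y)$ contains at most $2\eta N$ vertices of $Z'\setminus C$. It therefore has size at most $(1-\eta)N$ and is a label.

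Give this label to all of $C$, for each $C$, and give singleton labels to the vertices of $S\cap Z$. An edge with differently labeled ends belongs to $F$ or meets $S$, so there are at most $\rho(X)+bN$ such edges. By Theorem 2, the union candidate adds only $O(\rho(X))$ to the cost. In both cases (D3) holds. ∎

Theorem 6 and Lemmas 10 and 11 give the following.

**Corollary 12.** *Cograph Deletion has a deterministic polynomial-time $O(\log n)$-approximation.*

### 4.4 Reducing to small prime graphs

To replace $n$ by the optimum, we check that the kernelization argument of Guillemot et al. [16] can be made to preserve approximate solutions. Call an edge $ab$ *$K$-forced* if there are $K+1$ pairwise disjoint pairs $\{x_i,y_i\}$ such that each $b-a-x_i-y_i$ is an induced $P_4$. Such an edge belongs to every deletion set of size at most $K$. Whether an edge is $K$-forced can be tested by bipartite matching.

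**Lemma 13.** *An unweighted prime graph $Q$ with $opt(Q)\le K$ and no $K$-forced edge has $O(K^2)$ vertices.*

*Proof.* Let $F_Q$ be an optimal deletion set, which is non-empty, and take an alternating cotree of $Q-F_Q$. Mark the ends of the edges of $F_Q$ and all their ancestors. The leaves under the unmarked children of a marked node form a proper module of $Q$, so there is at most one such leaf. It thus suffices to count marked nodes.

The marked nodes form a tree with at most $2K$ leaves. Fewer than $2K$ of them have two or more marked children, and those with exactly one marked child form at most $4K$ downward paths. Let $y_1,\dots,y_r$ be such a path, with $r\geq2$. Each $y_i$ has exactly one unmarked child, a leaf $z_i$.

The leaves under $y_2$ form a module of $Q-F_Q$ but not of $Q$. Hence some $ab\in F_Q$ has $a$ under $y_2$ and $b$ not under $y_2$. Both ends are marked, so $a$ is under $y_r$ and $b$ is not under $y_1$. Since $b$ is not adjacent to $a$ in $Q-F_Q$, it is not adjacent to any $z_i$.

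Whenever $i<r$ and $y_i$ is a join node, $b-a-z_i-z_{i+1}$ is therefore an induced $P_4$ of $Q$. This gives at least $\lfloor(r-1)/2\rfloor$ disjoint pairs. As $ab$ is not $K$-forced, $r\le2K+2$. ∎

**Theorem 14.** *There is a deterministic polynomial-time algorithm that, given a graph $G$, returns a deletion set of size $O(k\log(k+1))$, where $k=opt(G)$. The same holds for Cograph Completion.*

*Proof.* If $G$ is a cograph, we return the empty set. Otherwise we run the following procedure for every $k\in[n^2]$ and return the smallest result. Each run takes polynomial time and produces a deletion set, so we only analyze the run with $k=opt(G)$.

Let $K=Ck^2$ for a large integer constant $C$. Repeatedly delete a $K$-forced edge until none remains. Each deletion lowers the optimum by exactly one. Call the resulting graph $G'$ and decompose it recursively into modules. By Lemma 1, $opt(G')=\sum_Q opt(Q)$, where $Q$ ranges over the weighted prime quotients that arise, and it suffices to solve each $Q$.

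Without its weights, $Q$ is an induced subgraph of $G'$. It therefore has no $K$-forced edge, and has $O(K^2)$ vertices by Lemma 13. Lower every weight above $K+1$ to $K+1$. The blow-up now has $O(K^3)$ vertices. By Corollary 12 and Lemma 1, we obtain a deletion set of $Q$ whose cost under the new weights is at most $c\log K\cdot opt(Q)$, for an absolute constant $c$.

Choose $C$ so that $ck\log(Ck^2)\le Ck^2$ for all $k\geq1$. The cost is then at most $K$, so no deleted edge meets a vertex whose weight was lowered. The cost under the original weights is thus the same. Summing over $Q$ and adding the forced edges proves the bound. For Cograph Completion, apply the algorithm to the complement. ∎

## 5 Excluding constant-factor approximations

We first show that a labeling problem on trees is hard to approximate, and then reduce it to Cograph Deletion.

### 5.1 A labeling problem on trees

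Let $\Gamma$ be a finite set of relations on a finite domain. An instance of $\mathrm{MinCSP}(\Gamma)$ consists of variables and constraints from $\Gamma$ with positive rational weights. The goal is an assignment that minimizes the weight of the violated constraints.

In the *basic LP*, each variable receives a probability distribution on the domain. Each constraint receives a distribution on tuples whose marginals are the distributions of its variables, and it pays its weight times the probability of being violated. The *integrality gap* is the supremum, over all instances, of the optimum divided by the LP optimum. We use the following theorem in the form stated in [11, Theorem 1].

**Theorem 15** (Ene, Vondrák and Wu [14]). *Suppose that $\Gamma$ contains the binary equality relation. Under the UGC, it is NP-hard to approximate $\mathrm{MinCSP}(\Gamma)$ within any factor smaller than the integrality gap of its basic LP.*

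For a rooted tree $T$ and a node $\tau$, let $T_\tau$ consist of $\tau$ and its descendants. For $r\geq2$, let $\Gamma(T,r)$ have domain $V(T)$ and contain the unary relations $T_\tau$ and the relations $x_1=\dots=x_i$ for $2\le i\le r$.

**Lemma 16.** *For every $m\ge2$, there are $T$ and $r$ such that $\Gamma(T,r)$ has integrality gap at least $(m+2)/4$.*

*Proof.* Put $K=4m$. By Ramsey's theorem, there is a $d$ such that every coloring of the $m$-subsets of $[d]$ with $m-1$ colors has a homogeneous set of size $m-2+2K$. Let $T$ be the tree of strings over $[4]$ of length at most $d$, in which the ancestors of a string are its prefixes. A *chain* is a set of nodes on one root-to-leaf path.

Create a variable $x_C$ for every chain $C$ with $m\le|C|\le m+2$. Give it the unary constraint $x_C\in T_\tau$ of weight 1, where $\tau$ is the shortest string of $C$. For every chain $C$ of size $m$, let the constraint $E_C$ require that all variables $x_{C'}$ with $C'\supseteq C$ be equal. Let $r$ be the largest arity used. We will give the constraints $E_C$ non-negative rational weights of sum 1, omitting those of weight zero.

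*The LP value.* Give $x_C$ the uniform distribution on $C$. This satisfies the unary constraints. Every variable of $E_C$ takes each value in $C$ with probability at least $1/(m+2)$. These variables can therefore be coupled so that all are equal with probability at least $m/(m+2)$. For any choice of weights, the LP optimum is at most $2/(m+2)$.

*The integral value.* It suffices to find weights for which every assignment satisfying the unary constraints costs at least $1/2$. Suppose that there are none. By the minimax theorem, there is a random assignment $f$ that always satisfies the unary constraints and satisfies each $E_C$ with probability at least $1/2$.

Choose a uniformly random string $z\in[4]^d$, independently of $f$. For $S\subseteq[d]$, let $C(S)$ be the chain of prefixes of $z$ whose lengths lie in $S$. For $S=\{s_1<\dots<s_m\}$, let $h(S)$ be the length of the longest common prefix of $z$ and $f(x_{C(S)})$.

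The unary constraint gives $h(S)\ge s_1$. The string $f(x_{C(S)})$ depends only on $f$ and the first $s_m$ letters of $z$, so $\Pr[h(S)>s_m]\le1/4$. For $i\in[m-1]$, define the event
$$\mathcal A(S,i):\qquad f \text{ satisfies } E_{C(S)}\quad\text{and}\quad s_i\le h(S)\le s_{i+1}.$$
The union of these events has probability at least $1/4$. Hence $\Pr[\mathcal A(S,i)]>1/K$ for some $i$, and we color $S$ with such an $i$.

Take a homogeneous set of size $m-2+2K$, and let $i$ be its color. Let $S_0$ consist of its $i-1$ smallest and $m-i-1$ largest elements. Write the others as $a_1<b_1<\dots<a_K<b_K$, and put $S_j=S_0\cup\{a_j,b_j\}$ for $j\in[K]$. Each of the $K$ events $\mathcal A(S_j,i)$ has probability greater than $1/K$, so two of them, say for $j\ne l$, can occur together.

When they do, the variable of the chain $C(S_j\cup S_l)$, which has size $m+2$, belongs to both satisfied constraints. Thus $f(x_{C(S_j)})=f(x_{C(S_l)})$ and $h(S_j)=h(S_l)$. But these numbers lie in the disjoint intervals $[a_j,b_j]$ and $[a_l,b_l]$, a contradiction. ∎

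### 5.2 From labelings to cographs

**Lemma 17.** *Fix $T$, $r$ and an integer $\alpha\geq1$. A polynomial-time $\alpha$-approximation for Cograph Deletion yields a polynomial-time $2\alpha$-approximation for $\mathrm{MinCSP}(\Gamma(T,r))$.*

*Proof.* We first simplify the instance. Suppose that it has $\mu$ constraints. Guess the largest weight $w^*$ violated by an optimal assignment, taking any weight if none is violated. Replace each weight $w$ by $\min(\lceil\mu w/w^*\rceil,\alpha\mu^2+1)$. The new optimum is at most $\mu^2$, and at most $2\mu/w^*$ times the old one. An $\alpha$-approximate solution violates no constraint whose weight was truncated, so it is $2\alpha$-approximate for the old weights. It thus suffices to achieve ratio $\alpha$ for polynomially bounded integer weights.

Next, replace each unary constraint $x\in T_\tau$ by an equality $x=x'$ of the same weight, where $x'$ is a new variable with $\sigma(x')=\tau$. For the original variables, let $\sigma(x)$ be the root. We now *require* $f(x)\in T_{\sigma(x)}$ for all $x$. This is an equivalent problem in which every constraint $e$ is an equality, of weight $w_e$. Let $c$ be its optimum and $W=\sum_ew_e$.

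*The graph.* Order the nodes of $T$ by a preorder traversal, so that each $T_\tau$ is an interval starting at $\tau$. Let $|\tau|$ be the depth of $\tau$ and $d$ the maximum depth. The *hubs* of $G$ are the variables and the constraints. The other vertices form an independent set, consisting of a vertex $\ell_\tau$ for each node $\tau$ and one further vertex $z$. The edges are as follows.

- Two hubs are adjacent unless one is a constraint and the other is a variable of that constraint.
- The vertex $z$ is adjacent to every hub.
- The vertex $\ell_\tau$ is adjacent to every constraint, and to every variable $x$ with $\sigma(x)<\tau$.

Put $M=\alpha W|V(G)|^2$ and $N=M^{2d+3}$, and assign the weights
$$\omega(z)=N,\qquad \omega(e)=w_e,\qquad \omega(x)=M^{2|\sigma(x)|+2},\qquad \omega(\ell_\tau)=M^{2d+2-2|\tau|}.$$
They are polynomially bounded because $T$ is fixed. By Lemma 1, the assumed algorithm can be used on $G$ through its blow-up. Every vertex other than $z$ has weight at most $N/M$, and
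$$\omega(x\ell_\tau)\ge MN\ \text{ if }|\tau|\le|\sigma(x)|,\qquad \omega(x\ell_\tau)\le N/M\ \text{ if }|\tau|>|\sigma(x)|. \tag{3}$$

*From assignments to deletion sets.* Let $f$ be an optimal assignment. Let $U_\tau$ contain the variables of value $\tau$ and the satisfied constraints on these variables. Let $D$ be the set of violated constraints. If $\tau_1<\tau_2<\cdots$ are the nodes of $T$, then
$$(D;\ \{\ell_{\tau_1}\},\ U_{\tau_1},\ \{\ell_{\tau_2}\},\ U_{\tau_2},\ \dots,\ \{z\})$$
is a pure layout. Indeed, non-adjacent hubs outside $D$ share a bag, and a variable $x$ is adjacent to every later $\ell_\tau$ because $\sigma(x)\le f(x)<\tau$.

Apply this layout, and inside each $U_\tau$ delete all edges incident with constraints. Each $U_\tau$ becomes a clique plus isolated vertices, so we obtain a cograph by Lemma 7.

The deleted edges $ez$ with $e\in D$ cost $cN$ in total. Every other deleted edge at a constraint costs at most $WN/M$. The remaining deleted edges have the form $x\ell_\tau$ with $\sigma(x)<\tau\le f(x)$. Here $\tau$ is a proper descendant of $\sigma(x)$, so the edge costs at most $N/M$ by (3). Consequently,
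$$opt(G)<cN+|V(G)|^2\,WN/M=cN+N/\alpha.$$

*From deletion sets to assignments.* The algorithm returns a deletion set $F$ of cost less than $(\alpha c+1)N\le MN$. In particular, $F$ contains no edge between $z$ and a variable. Let $D$ now be the set of constraints $e$ with $ez\in F$. Its weight is an integer smaller than $\alpha c+1$, and so is at most $\alpha c$. We show how to satisfy all other constraints.

Consider the incidence graph between the variables and the constraints outside $D$, and let $u,u'$ be neighbors in it. In $G-F$, they are non-adjacent and both are adjacent to $z$. If some $\ell_\tau$ were adjacent to $u$ but not to $u'$ in $G-F$, then $\ell_\tau-u-z-u'$ would be an induced $P_4$. Hence all vertices in a component of the incidence graph have the same neighbors among the $\ell_\tau$ in $G-F$.

Suppose that a component contains variables $x,y$ such that $\sigma(x)<\sigma(y)$ and $\sigma(x)$ is not an ancestor of $\sigma(y)$. Let $\tau$ be the child of their lowest common ancestor with $\sigma(y)\in T_\tau$. Then $\sigma(x)<\tau\le\sigma(y)$ and $|\tau|\le|\sigma(x)|$. In $G$, the vertex $\ell_\tau$ is adjacent to $x$ but not to $y$, so $x\ell_\tau\in F$. By (3), this edge alone costs at least $MN$, a contradiction.

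The nodes $\sigma(x)$ in each component therefore form a chain. Assign the deepest of them to all variables of the component. This meets the requirements $f(x)\in T_{\sigma(x)}$ and satisfies every constraint outside $D$. ∎

**Theorem 18.** *Assume the UGC and $\mathrm P\ne\mathrm{NP}$. Then neither Cograph Deletion nor Cograph Completion has a polynomial-time constant-factor approximation on unweighted graphs.*

*Proof.* Suppose that ratio $\alpha$ is achievable, where $\alpha$ is an integer. Lemma 16 with $m=8\alpha$ gives a language $\Gamma(T,r)$ that contains equality and has integrality gap greater than $2\alpha$. Lemma 17 gives a $2\alpha$-approximation for it, contradicting Theorem 15. ∎

### 5.3 A connection with hierarchical clustering

In Dasgupta's hierarchical clustering problem [12], we are given a graph $Q$ and seek a rooted binary tree with leaf set $V(Q)$. Each edge pays the number of leaves under the lowest common ancestor of its ends, and the total is to be minimized.

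**Proposition 19.** *Let $\alpha$ be non-decreasing. A polynomial-time $\alpha(n)$-approximation for Cograph Completion yields a polynomial-time $2\alpha(n^8)$-approximation for Dasgupta's problem on unweighted graphs.*

*Proof.* Let $Q$ have $n$ vertices, $m\ge1$ edges and optimum $c$, so that $2m\le c\le nm$. Put $a=\alpha(n^8)$. We may assume that $a\le n$, since every tree is an $n$-approximation. Subdivide each edge of $Q$ by a vertex of weight 1, and give the original vertices weight $M=n^6$. The total weight is at most $n^8$. By Lemma 1, applied to the complement, we can find an $a$-approximate completion of this graph.

Take an optimal tree for $Q$, and place each subdivision vertex at the lowest common ancestor of its two neighbors. Make it adjacent to all other vertices placed at or below that node. The result is a cograph, and the insertions cost at most $M(c-2m)+m^2\le M(c-2m+1)$.

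The completion we find thus costs at most $aM(c-2m+1)<M^2$, so it keeps the original vertices independent. Take a binary cotree of it. For $uv\in E(Q)$, the lowest common ancestor $y$ of $u$ and $v$ is a union node. The subdivision vertex of $uv$ is adjacent to both, so it is not under $y$, and it is adjacent to every leaf under $y$. Restricting the cotree to the original vertices therefore gives a tree of cost at most $2m+a(c-2m+1)\le2ac$. ∎

## 6 Conclusion

Cograph Deletion and Cograph Completion can be approximated within a logarithm of the optimum and, under the UGC and $\mathrm P\ne\mathrm{NP}$, within no constant. We have not optimized the constants or the running time of the algorithm, and we do not claim that it is practical.

The main remaining question is whether ratio $O(\sqrt{\log n})$ is achievable. Proposition 19 makes this the natural target. A better separator algorithm would not suffice in our analysis, because the other cuts also charge each vertex at logarithmically many levels. These cuts would have to be coordinated across levels. On the hardness side, our use of Ramsey's theorem gives no useful rate of growth, and it would be interesting to prove a lower bound of $(\log n)^{\delta}$ for some $\delta>0$.

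Finally, Lafond and Sarrazin [21] showed that the reduction to prime graphs works for every class whose minimal forbidden subgraphs are prime. It is natural to ask which of these classes admit a polylogarithmic approximation for edge deletion.
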